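\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[round, authoryear]{natbib}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\LAS}{\operatorname{LAS}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sxc}{\operatorname{sxc}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Diag}{\operatorname{Diag}}

\title{Semidefinite Formulations of Square-Root Size\\ for All 0--1 Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The Lasserre hierarchy can need matrices of order $\Omega(2^n)$ to reach the convex hull of a set $S \subseteq \{0,1\}^n$. We show that $\conv(S)$ always has a semidefinite formulation of order $2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-1$, where the previous general bound was $O(2^n/n)$. One moment matrix serves for every $S$, and only the linear equations depend on $S$. Among all schemes with this property, its order is optimal within a factor $3/2+o(1)$. We also find the worst-case degree. A polynomial of degree $d$ that is nonnegative on $S$ agrees on $S$ with a sum of squares of polynomials of degree at most $\lceil (n+d-1)/2\rceil$, and this is best possible for all $1 \leq d \leq n$. This extends Laurent's conjecture from the hypercube to all of its subsets, and it shows that the largest theta rank of a 0--1 set is $\lceil n/2\rceil$.
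\end{abstract}

\section{Introduction} \label{sec:intro}

Let $n \geq 2$, $N := \{1,\ldots,n\}$ and $H := \{0,1\}^n$. A \emph{semidefinite formulation of order $r$} of a polytope $P$ is a representation
\begin{equation*}
    P = \bigl\{\pi(Y) : Y \in \mathcal{A},\ Y \succeq 0\bigr\},
\end{equation*}
where $\mathcal{A}$ is an affine space of symmetric $r \times r$ matrices and $\pi$ is an affine map. The least possible $r$ is the \emph{semidefinite extension complexity} $\sxc(P)$. We ask how large the matrices, and how high the degrees, must be if a semidefinite hierarchy is to produce $\conv(S)$ for every $S \subseteq H$.

For the hierarchy of \citet{lasserre2001}, level $n$ always suffices and is sometimes needed \citep{laurent2003a,cheung2007}. A standard test instance is the cropped hypercube $Q_{n,\rho}$, obtained by cutting off every vertex of $[0,1]^n$ at $\ell_1$-distance $\rho \in (0,1)$. \citet{cpw2026} determined its Lasserre rank exactly and proved that the rank is $n/2 + c_\rho\sqrt n + o(\sqrt n)$ with $c_\rho>0$. Halving the level saves only a constant factor in size, because the moment matrix at level $n/2$ still has at least $2^{n-1}$ rows.

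Little more was known for arbitrary formulations. Counting arguments give 0--1 polytopes that need linear formulations of size $2^{n/2-o(n)}$ \citep{rothvoss2013} and semidefinite formulations of order $2^{n/4-o(n)}$ \citep{briet2015}. For explicit problems, the superpolynomial semidefinite lower bounds of \citet{lrs2015} have recently been followed by exponential and nearly exponential ones \citep{openai2026,kothari2026}. The best general upper bound that we know of in the literature is $O(2^n/n)$, and it comes from a linear formulation \citep[Theorem~10]{averkov2018}. \citet{hrubes2021} asked whether linear formulations of size $O(2^{cn})$ always exist for some $c<1$. They reached size $O(2^{n/2})$ for the easier task of finding some polytope whose 0--1 points are exactly $S$.

The worst-case degree is understood in the absence of constraints. \citet{laurent2003b} conjectured that a quadratic that is nonnegative on all of $H$ is a sum of squares of polynomials of degree at most $\lceil n/2\rceil$. \citet{fawzi2016} proved the conjecture, \citet{sakaue2017} obtained the bound $\lceil (n+d-1)/2\rceil$ for polynomials of degree $d$, and \citet{kurpisz2016} proved tightness for odd $n$ and even $d$. On a subset $S$, the degree needed for the valid linear inequalities is the \emph{theta rank} of $S$, which \citet{gouveia2010} introduced in response to a question of Lov\'asz. Interpolation bounds it by $n$.

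We prove the following results.
\begin{enumerate}
    \item For every $S \subseteq H$,
    \begin{equation} \label{eq:main}
        \sxc(\conv(S)) \leq r_n := 2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-1 .
    \end{equation}
    The only semidefinite constraint is a fixed principal submatrix of Lasserre's moment matrix. Thus the semidefinite version of the question of Hrube\v{s} and Talebanfard has a positive answer with $c=1/2$.
    \item No hierarchy whose matrix is chosen independently of $S$ does substantially better. Every such scheme needs order $(\sqrt2-o(1))2^{n/2}$, and it needs order $2^n-n-1$ if it is a linear program. Even when the rows of the moment matrix may be selected for the given $S$ from any collection of $2^{\operatorname{poly}(n)}$ functions, almost every $S$ needs order $(1-o(1))2^{n/2}$.
    \item The degree bound $\lceil (n+d-1)/2\rceil$ holds on every subset of $H$, and it is attained for all $1 \leq d \leq n$. In particular, the largest theta rank of a subset of $H$ is $\lceil n/2\rceil$.
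\end{enumerate}
Our relaxations impose the constraints through linear equations on the moments. This is essential. We show that localizing matrices in a common basis, whatever that basis is, need order greater than $(1-\rho)2^n$ to prove that $Q_{n,\rho}$ has no 0--1 point.

The proofs are short. For \eqref{eq:main} we split the variables into two halves and regard $S$ as a bipartite graph. This reduction is taken from \citet{hrubes2021}, who observed that a subquadratic linear formulation of bipartite edge polytopes would answer their question. Our observation is that these polytopes have semidefinite formulations of linear order. This can be deduced from the exactness of the theta body of a perfect graph \citep{gls1988}; we give a direct certificate instead. For the degree bound we use the idea of \citet{fawzi2016} that multiplication by the parity function changes the degree of a polynomial without changing its square. Their argument needs the Fourier basis, which ceases to be a basis on a proper subset of $H$. We replace that part by a splitting lemma that involves only two orthogonal complements.

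Two limitations should be stated. The formulation has up to $2^n$ scalar variables, so it does not by itself give a faster algorithm. Also, we do not determine the worst case over formulations that depend on $S$ in an unrestricted way. That quantity now lies between $2^{n/4-o(n)}$ and $r_n$.

Section~\ref{sec:relaxations} sets up the relaxations. Section~\ref{sec:size} proves \eqref{eq:main}, and Section~\ref{sec:optimality} gives the matching lower bounds. Section~\ref{sec:degree} treats the degree. Section~\ref{sec:cropped} returns to the cropped hypercube.

\section{Moment Relaxations} \label{sec:relaxations}

We identify a real function on $H$ with its multilinear polynomial and write $\Pol_t$ for the space of functions of degree at most $t$. The characters $\chi_I(x) := \prod_{i\in I}(1-2x_i)$, $I \subseteq N$, form an orthogonal basis for the inner product $\langle p,q\rangle := \sum_{v\in H}p(v)q(v)$. They satisfy $\chi_I\chi_J=\chi_{I\triangle J}$, and those with $|I|\leq t$ span $\Pol_t$.

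A \emph{lifting of order $r$} is a map $M$ that assigns a positive semidefinite $r\times r$ matrix $M(v)$ to each $v \in H$. For $S\subseteq H$, it defines the relaxation
\begin{equation} \label{eq:relaxation}
    R_M(S) := \Bigl\{\sum_{v\in S}\lambda_v v \;:\; \lambda\in\R^S,\quad \sum_{v\in S}\lambda_v=1,\quad \sum_{v\in S}\lambda_v M(v)\succeq 0\Bigr\}.
\end{equation}
The weights $\lambda_v$ may be negative. Nonnegative weights always satisfy the semidefinite condition, so $\conv(S)\subseteq R_M(S)$. We call $M$ \emph{exact for $S$} if equality holds.

Every semidefinite formulation of $\conv(S)$ yields an exact lifting of the same order. Indeed, for $v\in S$ let $M(v)$ be a positive semidefinite matrix in $\mathcal{A}$ with $\pi(M(v))=v$, and put $M(v):=0$ for $v \notin S$. If $\lambda$ is feasible in \eqref{eq:relaxation}, then $\sum_v\lambda_vM(v)$ is a positive semidefinite matrix in $\mathcal{A}$, and its image under $\pi$ is $\sum_v\lambda_vv$.

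Moment matrices are the liftings that come from a linear space $V$ of functions on $H$. List a basis of $V$ in a column vector $m$ and take $M(v):=m(v)m(v)^\top$. The semidefinite condition becomes
\begin{equation} \label{eq:psd}
    \sum_{v\in S}\lambda_v\,p(v)^2\geq 0 \qquad\text{for all } p\in V.
\end{equation}
We then write $R_V(S)$ and speak of $V$ being exact. The set $R_{\Pol_t}(S)$ is the $t$-th \emph{theta body} of $S$ \citep[Section~2]{gouveia2010}, and the theta rank of $S$ is the least $t\geq1$ for which $\Pol_t$ is exact.

\begin{lemma} \label{lem:sos}
    Let $V \supseteq \Pol_1$. Suppose that every affine function that is nonnegative on $S$ agrees on $S$ with a sum of squares of functions in $V$. Then $V$ is exact for $S$, and $\sxc(\conv(S))\leq\dim V$.
\end{lemma}

\begin{proof}
    Let $x=\sum_v\lambda_vv\in R_V(S)$, and let $f$ be affine and nonnegative on $S$. Writing $f=\sum_jp_j^2$ on $S$ with $p_j\in V$, we get from \eqref{eq:psd} that
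    \begin{equation*}
        f(x)=\sum_{v\in S}\lambda_vf(v)=\sum_j\sum_{v\in S}\lambda_v\,p_j(v)^2\geq0.
    \end{equation*}
    Hence $x\in\conv(S)$. Now choose a basis of $V$ whose elements numbered $0,1,\ldots,n$ are $1,x_1,\ldots,x_n$. Then
    \begin{equation*}
        R_V(S)=\bigl\{(Y_{01},\ldots,Y_{0n}) : Y\in\spn\{M(v):v\in S\},\ Y_{00}=1,\ Y\succeq0\bigr\},
    \end{equation*}
    which is a semidefinite formulation of order $\dim V$.
\end{proof}

The Lasserre hierarchy can be written in the same variables. Each vector $y=(y_I)_{I\subseteq N}$ has a unique expression $y_I=\sum_{v\in H}\lambda_v\prod_{i\in I}v_i$. For a polytope $P=\{x\in[0,1]^n: g_\ell(x)\geq0 \text{ for all } \ell\}$, the set $\LAS_t(P)$ consists of the points $\sum_{v\in H}\lambda_vv$ such that $\sum_{v\in H}\lambda_v=1$ and
\begin{equation} \label{eq:lasserre}
    \sum_{v\in H}\lambda_v\,p(v)^2\geq0 \quad (p\in\Pol_{t+1}),
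    \qquad
    \sum_{v\in H}\lambda_v\,g_\ell(v)\,p(v)^2\geq0 \quad (p\in\Pol_t,\ \text{all } \ell).
\end{equation}
The two conditions say that the \emph{moment matrix} and the \emph{localizing matrices} are positive semidefinite. The levels are numbered as in \citet{laurent2003a} and \citet{cpw2026}.

\section{An Exact Relaxation of Square-Root Size} \label{sec:size}

Partition $N$ into sets $N_1$ and $N_2$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Let $W_i$ be the space of functions that depend only on the variables in $N_i$, and put
\begin{equation*}
    W:=W_1+W_2 .
\end{equation*}
The monomials indexed by the subsets of $N_1$ and the subsets of $N_2$ form a basis of $W$. Therefore $\dim W=r_n$ and $\Pol_1\subseteq W\subseteq\Pol_{\lceil n/2\rceil}$.

\begin{theorem} \label{thm:size}
    The space $W$ is exact for every $S\subseteq H$. Moreover, every 0--1 polytope in $\R^n$ has semidefinite extension complexity at most $2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-1$.
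\end{theorem}

For example, take $n=4$, $N_1=\{1,2\}$ and $S=H\setminus\{0\}$. The inequality $x_1+x_2+x_3+x_4\geq1$ has the certificate
\begin{equation*}
    (x_1x_2)^2+(x_3x_4)^2+\bigl(1-(1-x_1)(1-x_2)-(1-x_3)(1-x_4)\bigr)^2 .
\end{equation*}
On $H$ this sum equals $|x_1+x_2+x_3+x_4-1|$, so on $S$ it equals the slack of the inequality. The general case works in the same way. It uses the standard decomposition of a line metric into cut metrics \citep{deza1997}.

\begin{lemma} \label{lem:abs}
    For every $f\in W$, the function $|f|$ is a sum of squares of functions in $W$.
\end{lemma}

\begin{proof}
    Write $f=p-q$ with $p\in W_1$ and $q\in W_2$. Let $s_0<s_1<\cdots<s_k$ be all the values taken by $p$ or $q$, and define
    \begin{equation*}
        h_j(v):=\one[p(v)\geq s_j]-\one[q(v)\geq s_j],\qquad 1\leq j\leq k.
    \end{equation*}
    Each $h_j$ belongs to $W$. Fix $v\in H$, and let $s_a\leq s_b$ be the smaller and the larger of $p(v)$ and $q(v)$. Then $h_j(v)^2=1$ if $a<j\leq b$, and $h_j(v)=0$ otherwise. Hence
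    \begin{equation*}
        \sum_{j=1}^k(s_j-s_{j-1})\,h_j(v)^2=s_b-s_a=|f(v)|. \qedhere
    \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
    An affine function $f$ belongs to $W$. If it is nonnegative on $S$, then it agrees with $|f|$ on $S$. By Lemma~\ref{lem:abs}, the hypothesis of Lemma~\ref{lem:sos} holds with $V=W$.
\end{proof}

The formulation has a simple explicit form. Write the points of $H$ as pairs $(a,b)\in\{0,1\}^{N_1}\times\{0,1\}^{N_2}$ and arrange the weights in a matrix $\Lambda=(\lambda_{ab})$. The indicator functions of the rows and of the columns span $W$. So Theorem~\ref{thm:size} says that $\conv(S)$ is the set of points $\sum_{a,b}\lambda_{ab}\,(a,b)$ such that
\begin{equation*}
    \begin{pmatrix}\Diag(\Lambda\one)&\Lambda\\ \Lambda^\top&\Diag(\Lambda^\top\one)\end{pmatrix}\succeq0,
    \qquad \one^\top\Lambda\one=1,
    \qquad \lambda_{ab}=0\ \text{ for }(a,b)\notin S.
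\end{equation*}
The vector $(\one,-\one)$ is always in the kernel of this matrix, which accounts for the term $-1$ in $r_n$.

For programs in equation form, the Lasserre hierarchy generates the equations $\lambda_{ab}=0$ by itself. Nearly all of its moment matrix can then be discarded.

\begin{corollary} \label{cor:equations}
    Let $P=\{x\in[0,1]^n:Ax=b\}$, with each equation entered as two inequalities, and let $t=\lceil n/2\rceil$. Then $\LAS_t(P)=\conv(P\cap H)$. This remains true when the moment matrix is replaced by its principal submatrix of order $r_n$ indexed by the subsets of $N_1$ and the subsets of $N_2$.
\end{corollary}

\begin{proof}
    Let $g=0$ be one of the equations. The localizing matrices of $g$ and $-g$ are both positive semidefinite, so they vanish. Thus $\sum_v\lambda_vg(v)q(v)=0$ for every $q\in\Pol_{2t}$. Since $2t\geq n$, we may take $q$ to be the indicator function of any point, which gives $\lambda_vg(v)=0$ for all $v$. Hence $\lambda$ is supported on $P\cap H$, and Theorem~\ref{thm:size} applies.
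\end{proof}

The proof of Theorem~\ref{thm:size} used only that $H$ is a product of two sets. If $A,B\subseteq\R^n$ are finite and $S\subseteq A+B$, the same proof applied to $\{(a,b)\in A\times B:a+b\in S\}$ gives
\begin{equation} \label{eq:sumset}
    \sxc(\conv(S))\leq|A|+|B|-1 .
\end{equation}
For instance, the convex hull of any subset of $\{0,\ldots,K\}^n$ has a formulation of order less than $2(K+1)^{\lceil n/2\rceil}$. Equality holds in \eqref{eq:sumset} for a product of two simplices, because $\sxc(P)\geq\dim P+1$ for every polytope $P$ \citep{gouveia2013}.

A variant of Lemma~\ref{lem:abs} covers the classical hard inequalities for quadratic problems. Let $W^+$ be the span of the products $pq$ with $p\in\Pol_1$ and $q\in W$, so that $\dim W^+\leq(n+1)r_n$.

\begin{proposition} \label{prop:hypermetric}
    If $f$ is an affine function with integer coefficients, then $f(f-1)$ is a sum of squares of functions in $W^+$.
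\end{proposition}

\begin{proof}
    Write $f=p-q$ with integer-valued $p\in W_1$ and $q\in W_2$. For $s\in\Z$, put
    \begin{equation*}
        c_s:=\one[s<p]-\one[s<q]-f\cdot\one[s=q]\in W^+ .
    \end{equation*}
    Only finitely many $c_s$ are nonzero. At a point where $f>0$, we have $c_q=1-f$, we have $c_s=1$ for the $f-1$ integers with $q<s<p$, and all other $c_s$ vanish. At a point where $f\leq0$, we have $c_q=-f$, we have $c_s=-1$ for the $-f$ integers with $p\leq s<q$, and all other $c_s$ vanish. In both cases $\sum_sc_s^2=f(f-1)$.
\end{proof}

For odd $n$ and $f=\sum_ix_i-(n-1)/2$, the function $f(f-1)$ needs degree $\lceil n/2\rceil$ \citep{grigoriev2001,laurent2003b}. The Lasserre hierarchy therefore uses order at least $2^{n-1}$ for this one inequality, while order $O(n2^{n/2})$ suffices for the whole family.

\section{Optimality of the Square Root} \label{sec:optimality}

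We now show that $W$ is essentially as small as a universal lifting can be. We also show that two features of the construction, its semidefinite constraint and its lack of symmetry, are both needed. Put $D(r):=\binom{r+1}{2}+n+1$.

\begin{theorem} \label{thm:optimal}
    \leavevmode
    \begin{enumerate}[label=(\roman*)]
        \item If a lifting of order $r$ is exact for each of the sets $H\setminus\{z\}$, $z\in H$, then $D(r)\geq2^n$, and so $r\geq(\sqrt2-o(1))2^{n/2}$. If in addition all of its matrices are diagonal, then $r\geq2^n-n-1$.
        \item Fix $0<\eta<1$ and let $n$ be sufficiently large. A lifting of order at most $(1-\eta)2^{n/2}$ is exact for at most a fraction $\exp(-\eta^22^{n-1})$ of the subsets of $H$.
        \item Let $n\geq4$ and $w:=\lfloor n/2\rfloor$. If a space $V$ is invariant under permuting and complementing coordinates and is exact for $H\setminus\{0\}$, then $\dim V\geq\binom{n}{\lceil w/2\rceil}\geq 2^{0.811n-o(n)}$.
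    \end{enumerate}
\end{theorem}

By (ii) and a union bound, no family of $2^{o(2^n)}$ liftings of order at most $(1-\eta)2^{n/2}$ handles more than a vanishing fraction of all sets $S$. This covers all spaces of that dimension spanned by functions from a fixed collection of size at most $2^{2^{n/2}/n}$, such as monomials, characters, or indicator functions of faces.

The next table compares the order of the moment matrix of degree $n/2$ with $r_n$ and with the lower bound in (i).
\begin{center}
    \begin{tabular}{l|rrr}
        $n$ & $10$ & $20$ & $30$\\
        \hline
        $\dim\Pol_{n/2}$ & $638$ & $616{,}666$ & $614{,}429{,}672$\\
        $r_n$ & $63$ & $2{,}047$ & $65{,}535$\\
        lower bound & $45$ & $1{,}448$ & $46{,}341$
    \end{tabular}
\end{center}

All three parts rest on one observation. Given a lifting $M$ of order $r$, let $\widehat M(v):=(1,v,M(v))$. These vectors lie in a space of dimension $D(r)$.

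\begin{lemma} \label{lem:span}
    If $M$ is exact for $S$ and $z\in H\setminus S$, then $\widehat M(z)\notin\spn\{\widehat M(v):v\in S\}$.
\end{lemma}

\begin{proof}
    Suppose that $\widehat M(z)=\sum_{v\in S}\lambda_v\widehat M(v)$. Then $\sum_v\lambda_v=1$, $\sum_v\lambda_vv=z$ and $\sum_v\lambda_vM(v)=M(z)\succeq0$, so $z\in R_M(S)$. But $z$ is a vertex of $[0,1]^n$ that is not in $S$, so $z\notin\conv(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
    (i) By Lemma~\ref{lem:span}, the $2^n$ vectors $\widehat M(v)$ are linearly independent. They lie in a space of dimension $D(r)$, and in a space of dimension $r+n+1$ if the matrices are diagonal.

    (ii) Suppose that $M$ is exact for $S$. Choose $B\subseteq S$ so that the vectors $\widehat M(v)$, $v\in B$, form a basis of $\spn\{\widehat M(v):v\in S\}$. Then $|B|\leq D(r)$, and Lemma~\ref{lem:span} gives
    \begin{equation*}
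        S=\bigl\{z\in H:\widehat M(z)\in\spn\{\widehat M(v):v\in B\}\bigr\}.
    \end{equation*}
    So $B$ determines $S$, and $M$ is exact for at most $\sum_{j\leq D(r)}\binom{2^n}{j}$ sets. If $r\leq(1-\eta)2^{n/2}$ and $n$ is large, then $D(r)\leq(1-\eta)2^{n-1}$. By Hoeffding's inequality, the sum is then at most $2^{2^n}\exp(-\eta^22^{n-1})$.

    (iii) By symmetry, $V$ is exact for every set $H\setminus\{z\}$. As in (i), the vectors $\widehat M(v)$ are linearly independent. Equivalently, the affine functions and the products $pq$ with $p,q\in V$ together span all functions on $H$.

    The characters are joint eigenfunctions of the complementations, with distinct patterns of eigenvalues. Hence $V$ is spanned by characters. Since $w\geq2$, a character of degree $w$ is not affine, so there are $\chi_I,\chi_J\in V$ with $|I\triangle J|=w$. If $|I|$ and $|J|$ are both below $w/2$, or both above $n-w/2$, then $|I\triangle J|<w$. If one is below $w/2$ and the other is above $n-w/2$, then $|I\triangle J|>n-w\geq w$. Thus one of the two sizes, say $j$, lies in $[w/2,\,n-w/2]$. By invariance under permutations, $V$ contains all $\binom nj\geq\binom{n}{\lceil w/2\rceil}$ characters of degree $j$. The final estimate is Stirling's formula.
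\end{proof}

\section{The Worst-Case Degree} \label{sec:degree}

Since $W\subseteq\Pol_{\lceil n/2\rceil}$, Theorem~\ref{thm:size} already bounds the degree needed for linear inequalities. A polynomial of higher degree need not belong to $W$, and it calls for a different argument.

\begin{theorem} \label{thm:degree}
    Let $1\leq d\leq n$ and $t:=\lceil(n+d-1)/2\rceil$. For every $S\subseteq H$ and every $f\in\Pol_d$ that is nonnegative on $S$, there are $p_1,\ldots,p_k\in\Pol_t$ such that
    \begin{equation*}
        f(v)=\sum_{j=1}^kp_j(v)^2\qquad\text{for all }v\in S.
    \end{equation*}
    For all such $n$ and $d$, the statement becomes false if $t$ is replaced by $t-1$.
\end{theorem}

The following lemma is a basis-free form of the two-clique case of the chordal decomposition theorem of \citet{agler1988}.

\begin{lemma} \label{lem:split}
    Let $F$ be a positive semidefinite operator on a finite-dimensional Euclidean space. Let $A$ and $B$ be subspaces such that $\langle a,Fb\rangle=0$ for all $a\in A^\perp$ and $b\in B^\perp$. Then $F=F_A+F_B$, where $F_A$ and $F_B$ are positive semidefinite and have ranges contained in $A$ and $B$, respectively.
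\end{lemma}

\begin{proof}
    Let $G:=F^{1/2}$, and let $\Pi$ be the orthogonal projection onto $G(B^\perp)$. The operators $F_A:=G\Pi G$ and $F_B:=G(\mathrm{Id}-\Pi)G$ are positive semidefinite and sum to $F$. If $a\in A^\perp$, then $Ga$ is orthogonal to $G(B^\perp)$ by hypothesis, so $F_Aa=0$. If $b\in B^\perp$, then $\Pi Gb=Gb$, so $F_Bb=0$. The range of a symmetric operator is the orthogonal complement of its kernel, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
    Identify $\R^S$ with the functions on $H$ that vanish outside $S$. Let $F$ be the diagonal matrix with entries $f(v)\geq0$, $v\in S$, and define subspaces of $\R^S$ by
    \begin{equation*}
        A:=\{p|_S:p\in\Pol_t\},\qquad B:=\{(\chi_Np)|_S:p\in\Pol_t\}.
    \end{equation*}
    Take $a\in A^\perp$ and $b\in B^\perp$, where the complements are formed in $\R^S$. As functions on $H$, both $a$ and $\chi_Nb$ are orthogonal to $\Pol_t$. Thus $\chi_Nb$ is a combination of characters $\chi_I$ with $|I|\geq t+1$. Since $\chi_N\chi_I=\chi_{N\setminus I}$, the function $b$ is zero or has degree at most $n-t-1$. Now $n-t-1+d\leq t$, so $fb\in\Pol_t$, and
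    \begin{equation*}
        \langle a,Fb\rangle=\sum_{v\in H}a(v)f(v)b(v)=0.
    \end{equation*}
    We may therefore apply Lemma~\ref{lem:split}. Spectral decompositions of $F_A$ and $F_B$ give $p_i,q_j\in\Pol_t$ with
    \begin{equation*}
        F=\sum_i(p_i|_S)(p_i|_S)^\top+\sum_j\bigl((\chi_Nq_j)|_S\bigr)\bigl((\chi_Nq_j)|_S\bigr)^\top.
    \end{equation*}
    Since $\chi_N^2=1$, the diagonal entries of this identity read $f(v)=\sum_ip_i(v)^2+\sum_jq_j(v)^2$ for $v\in S$.

    We turn to tightness. If a multilinear polynomial vanishes at all points of $H$ with $x_i=0$, then each of its monomials contains $x_i$. When $d=n$ we have $t=n$, and we take $S=H$ and $f=x_1\cdots x_n$. In any representation $f=\sum_jp_j^2$, each $p_j$ vanishes wherever $f$ does, so each nonzero $p_j$ has degree $n$.

    Now let $d\leq n-1$, and take
    \begin{equation*}
        f:=x_1\cdots x_{d-1}\,(x_d+\cdots+x_n-1),\qquad S:=H\setminus\{z\},
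    \end{equation*}
    where $z$ has ones in its first $d-1$ coordinates and zeros elsewhere. The function $f$ is negative only at $z$. Suppose that $f=\sum_jp_j^2$ on $S$ with $p_j\in\Pol_{t-1}$. Each $p_j$ vanishes wherever $x_1\cdots x_{d-1}=0$, so $p_j=x_1\cdots x_{d-1}\,q_j(x_d,\ldots,x_n)$ with $\deg q_j\leq t-d$. Consider
    \begin{equation*}
        h:=\sum_jq_j^2-(x_d+\cdots+x_n-1)
    \end{equation*}
    as a function on $\{0,1\}^{n-d+1}$. Since $2t\leq n+d$ and $n-d\geq1$, its degree is at most $n-d$. On the other hand, $h$ vanishes away from the origin and $h(0)\geq1$. So $h$ is a nonzero multiple of $\prod_{i=d}^n(1-x_i)$, which has degree $n-d+1$. This is a contradiction.
\end{proof}

Taking $S=H$ and $d=2$ in the first part gives a short proof of Laurent's conjecture. Taking $d=1$ leads to the worst case of the theta body hierarchy.

\begin{corollary} \label{cor:theta}
    The largest theta rank of a subset of $\{0,1\}^n$ is $\lceil n/2\rceil$. It is attained by the hypercube with one vertex removed.
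\end{corollary}

\begin{proof}
    The upper bound follows from Theorem~\ref{thm:degree} and Lemma~\ref{lem:sos}. For the lower bound, let $2t<n$ and let $M$ be the lifting defined by $\Pol_t$. Every coordinate of $\widehat M$ has degree less than $n$, so $\sum_{v\in H}\chi_N(v)\widehat M(v)=0$. By Lemma~\ref{lem:span}, $M$ is not exact for any set $H\setminus\{z\}$.
\end{proof}

In terms of moments, Theorem~\ref{thm:degree} says that negative weights can be removed without using any new points.

\begin{corollary} \label{cor:moments}
    Let $d$ and $t$ be as in Theorem~\ref{thm:degree}. Suppose that $\lambda\in\R^H$ satisfies $\sum_v\lambda_v=1$ and $\sum_v\lambda_vp(v)^2\geq0$ for all $p\in\Pol_t$. Then some probability distribution supported on $\{v:\lambda_v>0\}$ has the same moments as $\lambda$ up to degree $d$.
\end{corollary}

\begin{proof}
    Otherwise, separation gives $f\in\Pol_d$ that is nonnegative on $\{v:\lambda_v>0\}$ and has $\sum_v\lambda_vf(v)<0$. Let $S:=\{v:f(v)\geq0\}$, and let $\sigma$ be a sum of squares from $\Pol_t$ that agrees with $f$ on $S$. For $v\notin S$ we have $\lambda_v\leq0$ and $f(v)<\sigma(v)$. Hence $\sum_v\lambda_vf(v)\geq\sum_v\lambda_v\sigma(v)\geq0$, a contradiction.
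\end{proof}

\section{Localizing Matrices and the Cropped Hypercube} \label{sec:cropped}

Theorem~\ref{thm:size} suggests replacing $\Pol_t$ in the localizing matrices of \eqref{eq:lasserre} by a smaller space. The cropped hypercube shows that this saves at most a constant factor. Its inequalities are $g_z(x)\geq0$ for $z\in H$, where
\begin{equation*}
    g_z(x):=\sum_{i:z_i=0}x_i+\sum_{i:z_i=1}(1-x_i)-\rho .
\end{equation*}

\begin{theorem} \label{thm:cropped}
    Let $0<\rho<1$, and let $V$ be any space of functions on $H$ with $\dim V\leq(1-\rho)2^n$. There is a probability distribution $\lambda$ on $H$ such that
    \begin{equation*}
        \sum_{v\in H}\lambda_v\,g_z(v)\,p(v)^2\geq0\qquad\text{for all }z\in H\text{ and }p\in V.
    \end{equation*}
\end{theorem}

A probability distribution satisfies every moment matrix condition. So the relaxation of $Q_{n,\rho}$ whose localizing matrices are indexed by a basis of $V$ is nonempty. For $\rho=1/2$, the value $c_{1/2}\approx0.3825$ of \citet{cpw2026} and the central limit theorem show that the Lasserre hierarchy succeeds with localizing matrices of order about $0.78\cdot2^n$. By Theorem~\ref{thm:cropped}, no common basis succeeds at order $0.5\cdot2^n$.

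We need a distribution under which no function in $V$ is concentrated at one point. The next lemma is a form of the scaling theorem of \citet{barthe1998} and \citet{forster2002}. We include a proof of the version that we use.

\begin{lemma} \label{lem:scaling}
    Let $0<\theta<1$ and $\dim V\leq\theta2^n$. There is a probability distribution $\lambda$ on $H$ such that $\lambda_zp(z)^2\leq\theta\sum_v\lambda_vp(v)^2$ for all $z\in H$ and $p\in V$.
\end{lemma}

\begin{proof}
    For $T\subseteq H$, let $\rk(T)$ be the dimension of the restriction of $V$ to $T$. Choose an inclusion-minimal nonempty set $T$ with $\rk(T)\leq\theta|T|$; the set $H$ satisfies this inequality. Put $k:=\rk(T)$, $m:=|T|$ and $\tau:=k/m\leq\theta$. If $k=0$, any distribution on $T$ works. Assume $k\geq1$, so that $m\geq2$. By minimality, there is $\varepsilon>0$ such that
    \begin{equation} \label{eq:minimal}
        \rk(T')-\tau|T'|\geq\varepsilon\qquad\text{for all nonempty }T'\subsetneq T.
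    \end{equation}

    For $v\in T$, let $u_v\in\R^k$ list the values at $v$ of a basis of $V|_T$. For $s\in\R^T$, define
    \begin{equation*}
        G(s):=\sum_{v\in T}e^{s_v}u_vu_v^\top,\qquad\Phi(s):=\log\det G(s)-\tau\sum_{v\in T}s_v .
    \end{equation*}
    We claim that $\Phi$ attains its minimum. Given $s$, number the points of $T$ so that $s_1\geq\cdots\geq s_m$, and let $T_j$ consist of the first $j$ points. The points at which $\rk(T_j)$ increases form a set $B$ such that $(u_v)_{v\in B}$ is a basis of $\R^k$ and $|B\cap T_j|=\rk(T_j)$ for all $j$. By the Cauchy--Binet formula, $\log\det G(s)\geq\sum_{v\in B}s_v-C$ for a constant $C$ that does not depend on $s$. Summation by parts, together with $\tau m=k$ and \eqref{eq:minimal}, gives
    \begin{equation*}
        \Phi(s)\geq\sum_{j=1}^{m-1}(s_j-s_{j+1})\bigl(\rk(T_j)-\tau j\bigr)-C\geq\varepsilon(s_1-s_m)-C.
    \end{equation*}
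    Adding a constant to all coordinates of $s$ does not change $\Phi$, so the claim follows by compactness.

    At a minimizer $s$, the partial derivatives vanish, which means that $e^{s_z}u_z^\top G(s)^{-1}u_z=\tau$ for every $z\in T$. Each $p\in V$ has the form $p(v)=c^\top u_v$ on $T$. The Cauchy--Schwarz inequality yields
    \begin{equation*}
        e^{s_z}p(z)^2\leq e^{s_z}\bigl(u_z^\top G(s)^{-1}u_z\bigr)\bigl(c^\top G(s)\,c\bigr)=\tau\sum_{v\in T}e^{s_v}p(v)^2 .
    \end{equation*}
    It remains to take $\lambda_v$ proportional to $e^{s_v}$ on $T$ and equal to zero elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cropped}]
    Apply Lemma~\ref{lem:scaling} with $\theta=1-\rho$. We have $g_z(z)=-\rho$, and $g_z(v)\geq1-\rho$ for every other $v\in H$. Therefore, for each $p\in V$,
    \begin{equation*}
        \sum_{v\in H}\lambda_v\,g_z(v)\,p(v)^2\geq(1-\rho)\sum_{v\in H}\lambda_v\,p(v)^2-\lambda_z\,p(z)^2\geq0. \qedhere
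    \end{equation*}
\end{proof}

\end{document}
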